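# A short proof that self-modulus and n-REA degrees contain never continuously random reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Reimann proved that every $n$-REA degree and every self-modulus degree contains a real that is not Martin-Löf random for any continuous measure. We prove both statements from the definitions in under a page. The witness is the range of an increasing self-modulus, and the only property of continuous measures we need is that countable sets are null.

## 1. Introduction

### Definitions and statement

We identify reals $X\in 2^{\mathbb N}$ with subsets of $\mathbb N$, and write $[\sigma]$ for the set of reals extending a string $\sigma$. "Almost all" means all but finitely many.

A probability measure $\mu$ on $2^{\mathbb N}$ is *continuous* if every singleton is null. A *representation* of $\mu$ is a real $R$ coding $\mu$ as in [LR, RS]. We use only that $R$ computes $\mu[\sigma]$ to any requested precision, uniformly in $\sigma$. The same is then true of clopen sets, which are always given as finite unions of cylinders.

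A *$(\mu,R)$-test* is a uniformly $\Sigma^0_1(R)$ sequence $(V_k)$ with $\mu(V_k)\le 2^{-k}$. A real $X$ is *$(\mu,R)$-random* if $X\notin\bigcap_k V_k$ for every such test. It is *NCR* if it is not $(\mu,R)$-random for any continuous $\mu$ and any representation $R$ of $\mu$.

A function $g$ *dominates* $f$ if $g(n)>f(n)$ for almost all $n$. A *self-modulus* of a real $A$, or of its degree, is a function $f\equiv_T A$ such that every function dominating $f$ computes $A$. No uniformity is assumed.

A real $B$ is *r.e.a.* $A$ if $B$ is r.e. in $A$ and $A\le_T B$. The 1-REA reals are the r.e. sets, and the $(n+1)$-REA reals are those r.e.a. some $n$-REA real. A degree is $n$-REA if it contains an $n$-REA real.

**Theorem (Li and Reimann [LR]).**

(a) *Every $n$-REA Turing degree contains an NCR real.*

(b) *Every Turing degree with a self-modulus contains an NCR real.*

**Corollary [LR].** *Every $\Delta^0_2$ degree contains an NCR real.*

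### Previous work

Reimann and Slaman [RS] showed that every NCR real is hyperarithmetic. Kjos-Hanssen and Montalbán showed that every member of a countable $\Pi^0_1$ class is NCR (see [RS]). Barmpalias, Greenberg, Montalbán and Slaman [BGMS] showed the same for every real computable in an incomplete r.e. set.

The only earlier proof of the full theorem that I know is the one in [LR]. It introduces the granularity and dissipation functions of a measure, effective approximations to them, and a hierarchy of "level-$k$" Solovay tests weighted by iterates of the dissipation function. Part (a) uses a coding construction and a series of estimates that turn non-randomness of level $2k$ into non-randomness of level $k$. Part (b) uses a second coding construction and a growth lemma for iterated granularity functions.

Special cases can also be assembled from older results on countable $\Pi^0_1$ classes. Combined with the result of Kjos-Hanssen and Montalbán, the rank-one points of Cenzer and Smith [CS] give the Corollary, and the theory of $\Pi^0_2$ singletons [JM, JS] gives (a). These routes start from an effective definition of the real, which the hypothesis of (b) does not provide.

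### What is new

The contribution is the proof in Section 2. It makes three simplifications.

1. **No coding construction is needed.** The range of any strictly increasing self-modulus is already NCR.
2. **No quantitative analysis of the measure is needed.** The sets with at most $n$ elements form a countable, hence null, class. The test built from these classes directly gives a function dominating the self-modulus. This removes granularity, dissipation, their iterates and the hierarchy of tests.
3. **Part (a) is deduced from part (b).** It requires no separate argument about randomness.

The plan of showing that a measure making $X$ random must dominate the modulus, and so compute $X$, comes from [LR]. It goes back to Reimann and Slaman's comparison of granularity with settling time. The use of countable null classes is in the spirit of Kjos-Hanssen and Montalbán, and our first application of Lemma 1 extends the familiar fact that random sets are not hyperimmune. Lemma 2 is a standard settling-time argument.

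Section 2 is the whole proof and uses none of the results cited above. Section 3 is a supplement showing that the same witnesses satisfy a stronger statement mentioned in [LR].

## 2. The proof

**Lemma 1.** *Let $\mu$ be continuous and let $X$ be $(\mu,R)$-random. Let $(C_{n,s})$ be an $R$-computable array of clopen sets such that, for each $n$, the sets $C_{n,0}\supseteq C_{n,1}\supseteq\cdots$ decrease to a countable set. Then there is $g\le_T R$ such that $X\notin C_{n,g(n)}$ for almost all $n$.*

*Proof.* Countable sets are $\mu$-null, so $\lim_s\mu(C_{n,s})=0$ for each $n$. The relation $\mu(C_{n,s})<2^{-n}$ is r.e. in $R$. Let $g(n)$ be the first $s$ found to satisfy it. Then the sets $V_k=\bigcup_{n>k}C_{n,g(n)}$ form a $(\mu,R)$-test, so $X\notin V_k$ for some $k$. ∎

**Proof of (b).** Let $f$ be a self-modulus of $A$. Replacing $f(n)$ by $n+\sum_{i\le n}f(i)$, which is at least as large and has the same degree, we may assume that $f$ is strictly increasing. Put
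$$X=\{f(0),f(1),f(2),\dots\}.$$
Then $X\equiv_T f\equiv_T A$. Suppose that $X$ is $(\mu,R)$-random for some continuous $\mu$.

Apply Lemma 1 to
$$C_{n,s}=\{Y: Y\text{ has at most } n \text{ elements less than } s\}.$$
For fixed $n$, these decrease to the countable class of sets with at most $n$ elements. Moreover, $X\notin C_{n,s}$ says exactly that $f(n)<s$. So the function $g\le_T R$ given by the lemma dominates $f$. Since $f$ is a self-modulus, $X\le_T R$.

We may therefore apply Lemma 1 again, to $C_{n,s}=[X{\upharpoonright}s]$, which decrease to $\{X\}$. The lemma says that $X$ lies outside one of these sets, which is absurd. Hence $X$ is NCR. ∎

**Lemma 2.** *If $A$ has a self-modulus and $B$ is r.e.a. $A$, then $B$ has a self-modulus.*

*Proof.* Let $f$ be a self-modulus of $A$, and let $B_0\subseteq B_1\subseteq\cdots$ be an $A$-computable enumeration of $B$. For $x\in B$ let $t(x)$ be the least $s$ with $x\in B_s$, and for $x\notin B$ let $t(x)=0$. Put $F=f+t+1$. Since $A\le_T B$, we have $F\le_T B$.

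Suppose that $g(x)\ge F(x)$ for almost all $x$. Then $g$ dominates $f$, so it computes $A$ and hence the enumeration $(B_s)$. For almost all $x$ we have $x\in B\iff x\in B_{g(x)}$, so $g$ computes $B$. This applies to $F$ itself and to every function dominating $F$. Thus $F$ is a self-modulus of $B$. ∎

**Proof of (a).** The zero function is a self-modulus of $\emptyset$, and every r.e. set is r.e.a. $\emptyset$. By Lemma 2 and induction, every $n$-REA real has a self-modulus. Apply (b). ∎

This proves the theorem. The Corollary follows from (b) and the classical fact that $\Delta^0_2$ sets have self-moduli. We include the argument, which goes back to Miller and Martin [MM].

**Proof of the Corollary.** Let $(A_s)$ be a computable approximation to $A$. Let $c(n)$ be the least $s\ge n$ with $A_s{\upharpoonright}n=A{\upharpoonright}n$, so that $c\le_T A$.

Suppose that $g(n)\ge c(n)$ for all $n\ge n_0$. Given $x$, use $g$ to search for $n>\max(x,n_0)$ such that $A_s(x)$ is constant for $n\le s\le g(n)$. The search ends because $A_s(x)$ converges. The constant value is $A(x)$ because $c(n)$ lies in this interval. So $g$ computes $A$. This applies to $c$ and to every function dominating $c$, so $c$ is a self-modulus of $A$. Apply (b). ∎

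**Remark.** In Lemma 1, the clopen set $\bigcup_{k<n\le N}C_{n,g(n)}$ approximates $V_k$ in measure to within $2^{-N}$. Hence $\mu(V_k)$ is uniformly $R$-computable. The proof therefore shows that the witnesses are not even Schnorr random relative to any representation of a continuous measure.

## 3. Supplement: the level-ω form

After proving the theorem, Li and Reimann remark that the witnesses can be taken to be "NCR of level $\omega$", referring to Li's thesis [L]. We check directly that our witnesses also have this property.

Here are their definitions, with binary logarithms. For continuous $\mu$, put
$$H(l)=-\log\max_{|\sigma|=l}\mu[\sigma].$$
The dissipation function of $\mu$ is $h(l)=\lceil H(l)\rceil$, and $h^{(k)}$ is its $k$-th iterate. A *level-$k$ test* is a set $T$ of strings that is r.e. in every representation of $\mu$ and satisfies
$$\sum_{\sigma\in T}\bigl(h^{(k)}(|\sigma|)\bigr)^{\log k}\,2^{-h^{(k)}(|\sigma|)}<\infty. \tag{1}$$
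A real is *NCR of level $\omega$* if, for every continuous $\mu$ and every $k\ge1$, some level-$k$ test contains infinitely many of its initial segments.

**Proposition 3.** *The range $X$ of a strictly increasing self-modulus $f$ is NCR of level $\omega$. Hence the Theorem and the Corollary hold with "NCR of level $\omega$" in place of "NCR".*

*Proof.* Fix $\mu$ and $k$. The function $H$ is nondecreasing and $H(0)=0$. By compactness and the continuity of $\mu$, it tends to infinity. Extend $H$ to $[0,\infty)$ by linear interpolation, and put
$$w(l)=2^{-H^{(k)}(l)/2}+2^{-l}.$$
This sequence decreases strictly from $w(0)=2$ to $0$, and every representation of $\mu$ computes it to any precision. By induction on $k$, we have $H^{(k)}(l)\le h^{(k)}(l)$. Also $x^{\log k}2^{-x}=O(2^{-x/2})$. So $\sum_{\sigma\in T}w(|\sigma|)<\infty$ implies (1).

For $i\in\mathbb N$ let
$$L_i=\{l\ge2: w(l)<2^{-i}<w(l-2)\}.$$
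If $m$ is largest with $w(m)>2^{-i}$, then $m+2\in L_i\subseteq\{m+1,m+2\}$. Thus $L_i$ has one or two elements, and $\min L_i\to\infty$. The sequence $(L_i)$ is uniformly r.e. in each representation. Consequently, if each representation computes a sequence of reals $(Y_i)$, then
$$T=\{Y_i{\upharpoonright}l: i\in\mathbb N,\ l\in L_i\}$$
is a level-$k$ test, because $\sum_{\sigma\in T}w(|\sigma|)\le\sum_i2\cdot2^{-i}$.

If every representation computes $X$, take $Y_i=X$ for all $i$, and we are done.

Otherwise, fix a representation $R$ that does not compute $X$. Take $Y_i$ to be the finite set with $\sum_{x\in Y_i}2^x=i$. Suppose that the resulting $T$ contains only finitely many initial segments of $X$. Using $R$, choose $l_i\in L_i$ for each $i$, and put $b(n)=\max\{l_i:i<2^{n+1}\}$.

For each $j$, we have $\{f(0),\dots,f(j)\}=Y_i$ for some $i<2^{f(j)+1}$. As $j\to\infty$, both $i$ and $l_i$ tend to infinity. So for all $j$ from some $j_0$ on, $Y_i{\upharpoonright}l_i$ is not an initial segment of $X$, which gives
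$$f(j+1)<l_i\le b(f(j)).$$
Define $G(j)=f(j_0)+1$ for $j\le j_0$, and $G(j+1)=b(G(j))$ for $j\ge j_0$. Since $b$ is nondecreasing, induction shows that $G$ dominates $f$. Hence $X\le_T G\le_T R$, contrary to the choice of $R$. ∎

## References

[BGMS] G. Barmpalias, N. Greenberg, A. Montalbán and T. A. Slaman, *K-trivials are never continuously random*, Proceedings of the 11th Asian Logic Conference, World Scientific, 2012.

[CS] D. Cenzer and R. L. Smith, *On the ranked points of a $\Pi^0_1$ set*, J. Symbolic Logic 54 (1989), 975–991.

[JM] C. G. Jockusch, Jr. and T. G. McLaughlin, *Countable retracing functions and $\Pi^0_2$ predicates*, Pacific J. Math. 30 (1969), 67–93.

[JS] C. G. Jockusch, Jr. and R. A. Shore, *Pseudo-jump operators II: transfinite iterations, hierarchies and minimal covers*, J. Symbolic Logic 49 (1984), 1205–1236.

[L] M. Li, *Algorithmic randomness and complexity for continuous measures*, Ph.D. thesis, Pennsylvania State University, 2020. Cited as reported in [LR].

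[LR] M. Li and J. Reimann, *Turing degrees and randomness for continuous measures*, arXiv:1910.11213.

[MM] W. Miller and D. A. Martin, *The degrees of hyperimmune sets*, Z. Math. Logik Grundlagen Math. 14 (1968), 159–166.

[RS] J. Reimann and T. A. Slaman, *Measures and their random reals*, Trans. Amer. Math. Soc. 367 (2015), 5081–5097; arXiv:0802.2705.
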